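\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sS}{\mathscr S}
\newcommand{\ea}{\mathsf a}
\newcommand{\eb}{\mathsf b}
\newcommand{\ec}{\mathsf c}
\newcommand{\ed}{\mathsf d}
\newcommand{\en}{\mathsf n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Markov Gap of Quasi-Free States of CAR Algebras}
\author{Claude}
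\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Markov gap of quasi-free fermion states in the plane is studied through
their square roots. For large regions it is shown to be asymptotically at least
$\frac13|\nu|\log 2$, where $\nu$ is the Chern number, and for Chern
insulators this value is shown to be the exact infimum over quasi-free
disentanglers. This proves the free fermion case of a conjecture of Siva, Zou,
Soejima, Mong and Zaletel.
\end{abstract}

\maketitle

\section*{Introduction}

A density matrix of a bipartite system $AB$ has a distinguished purification,
namely its square root regarded as a vector of a doubled system
$AB\bar A\bar B$. The entanglement entropy of this vector between $A\bar A$
and $B\bar B$ is the reflected entropy $S_R$ of Dutta and Faulkner
(\cite{DF}). It dominates the mutual information, and the excess
\[
h = S_R - S(A) - S(B) + S(AB)
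\]
is called the Markov gap (\cite{HPS}). The gap vanishes if the state comes from
a pure state of three parties in which entanglement is shared only by pairs.
It therefore detects tripartite entanglement (\cite{ZS}).

Consider a gapped ground state in the plane and two large adjacent regions $A$
and $B$, so that there are two points at which $A$, $B$ and the exterior meet.
A part of $h$ can be removed by unitaries acting near these points, which are
called disentanglers. Siva, Zou, Soejima, Mong and Zaletel conjectured in
\cite{SZ} that the remaining part is
\[
\frac{c_+}{3}\log 2,
\]
with $c_+$ the smallest total central charge that an edge of the system can
have. For a Chern insulator $c_+$ is the modulus of the Chern number $\nu$. For
a topological insulator, with time reversal symmetry imposed, it is $2$.

The conjecture is supported by numerical minimization over quasifree
disentanglers (\cite{SZ}) and by computations in edge theories
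(\cite{LS,LK}). The same constant appears in critical spin chains (\cite{ZS})
and in a theorem of hyperbolic geometry which governs holographic states
(\cite{HPS}). There is also a qualitative obstruction: chirality is
incompatible with a strict area law when local dimensions are finite
(\cite{LL}). We do not know of an earlier proof of the conjectured lower bound
for any chiral lattice state.

Our starting point is Yamagami's treatment of CCR algebras in \cite{Y}. There
the square root of a quasifree state is replaced by a one-particle object, the
quadrature of its covariance. Its geometry is then read from the determinants
which give transition amplitudes, first in finite dimensions and afterwards by
Hilbert-Schmidt approximation. We apply this scheme to entropies of CAR
algebras, for which the quadrature goes back to Araki (\cite{Ar}). It turns a
meeting point of three regions into one of four regions, and $h$ into the mean
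of two conditional mutual informations $I$ and $I'$.

The new step is to bound $I$ and $I'$ from below by averages of logarithms of
transition probabilities. These logarithms are superharmonic in suitable
complex parameters, and their boundary values are constrained by a Fredholm
index. The outcome is
\[
e^{-6I/|\nu|} + e^{-6I'/|\nu|} \leq 1
\]
(Theorem~\ref{ptolemy}), in which the chiral vacuum gives equality. The
combinations of entropies which occur here were introduced in \cite{LM,KL} to
define a total central charge, and were related to ungappable edges in
\cite{LA}. In that language, the inequality says that the total central charge
is at least the modulus of the chiral one.

From this we obtain our main result (Theorem~\ref{main}), which is the
conjectured formula for Chern insulators and quasifree disentanglers, with no
assumption of translation invariance. The conjectured lower bound is obtained
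also for superconductors and for translation invariant topological insulators.
The upper bound remains true when arbitrary disentanglers are allowed. The lower
bound for states or disentanglers which are not quasifree is not proved here.

\section{Quasifree States}

\subsection{Configurations}

A positive contraction $K$ on a separable Hilbert space is the covariance
operator of a gauge-invariant quasifree state of the CAR algebra over that
space. The state is pure when $K$ is a projection. In finite dimensions its
entropy is $\tr s(K)$, where
\[
s(x) = -x\log x - (1-x)\log(1-x).
\]

\begin{Definition}
A \textbf{configuration} consists of a projection $P$ on a Hilbert space $\sH$
and three or four projections $A,B,C$ (and $D$) with sum $1$, which are called
\textbf{regions} and are ordered cyclically. The operators $\ea = PAP$,
$\eb = PBP,\dots$ on $P\sH$ are its \textbf{effects}.
\end{Definition}

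If $X$ is a sum of regions and has finite rank, we write
$S(X) = \tr s(XPX) = \tr s(PXP)$.

Positive operators $\ea,\eb,\dots$ with sum $1$ are always the effects of a
configuration: take for $P$ the range projection of the isometry
$\xi \mapsto \ea^{1/2}\xi \oplus \eb^{1/2}\xi \oplus \cdots$. By polar
decomposition, the effects determine the configuration up to unitary
equivalence and a direct summand on which $P=0$.

\subsection{Quadrature}

For a configuration with three regions, let $K$ be the compression of $P$ to
$(A+B)\sH$. The square root of the quasifree state of $K$ is represented by the
Fock state of the projection
\[
\widehat P =
\begin{pmatrix}
K & \sqrt{K(1-K)}\\
\sqrt{K(1-K)} & 1-K
\end{pmatrix}
\]
on two copies of $(A+B)\sH$ (\cite{Ar}). Write $A,B$ for the regions in the
first copy and $\bar A,\bar B$ for those in the second. Borrowing the term from
\cite{Y}, we call the configuration $(\widehat P;A,B,\bar B,\bar A)$ the
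\textbf{quadrature}, and we mark the quantities belonging to it with a hat.

The isometry $\xi \mapsto K^{1/2}\xi \oplus (1-K)^{1/2}\xi$ identifies the
effects of the quadrature with the following operators on $(A+B)\sH$:
\begin{equation}\label{effects}
\begin{aligned}
\hat\ea &= K^{1/2}AK^{1/2}, &\qquad \hat\eb &= K^{1/2}BK^{1/2},\\
\hat\ec &= (1-K)^{1/2}B(1-K)^{1/2}, & \hat\ed &= (1-K)^{1/2}A(1-K)^{1/2}.
\end{aligned}
\end{equation}

When $A+B$ has finite rank, the reflected entropy is $\widehat S(A+\bar A)$
(cf.~\cite{BC,SZ}) and the \textbf{Markov gap} is
\[
h(P) = \widehat S(A+\bar A) - S(A) - S(B) + S(A+B).
\]

\section{Finite-Dimensional Analysis}

Consider a configuration with four regions. If the entries of
$z = (a,b,c,d) \in \C^4$ lie in an open half-plane whose boundary passes
through $0$, then
\[
Z(z) = a\ea + b\eb + c\ec + d\ed
\]
is invertible, and we set $G(z) = \ec^{1/2}Z(z)^{-1}\ea^{1/2}$. With
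$\|\ \|_p$ denoting the Schatten (quasi-)norms, define
\begin{equation}\label{defI}
I = \int_0^\infty \frac{db}{(1-b)^2}
\int_1^b\!\!\int_1^b \|G(a,b,c,1)\|_2^2\,da\,dc \in [0,\infty].
\end{equation}
Let $I'$ be the same quantity for the rotated order $(B,C,D,A)$ of regions.

The next lemma rests on the familiar expression of entropy by counting
statistics (cf.~\cite{KlL}).

\begin{Lemma}
If $\sH$ is finite-dimensional, then
\[
I = S(A+B) + S(B+C) - S(B) - S(D).
\]
\end{Lemma}

\begin{proof}
For $0 \leq x \leq 1$ we have
\[
s(x) = \int_0^\infty \frac{\log(1-x+bx) - x\log b}{(1-b)^2}\,db,
\]
because both sides are continuous, vanish at the end points and have the second
derivative $-1/(x(1-x))$. Put $f(a,c) = \log\det Z(a,b,c,1)$. Since
$\partial_a\partial_c f = -\|G\|_2^2$, the inner integral in \eqref{defI} equals
\[
f(b,1) + f(1,b) - f(1,1) - f(b,b).
\]
These four terms are $\tr\log(1-x+bx)$ for $x = \ea+\eb$, $\eb+\ec$, $\eb$ and
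$1-\ed$. The terms $x\log b$ cancel in this combination, and
$s(1-\ed) = s(\ed)$.
\end{proof}

\begin{Corollary}\label{hI}
For a configuration with three regions such that $A+B$ has finite rank,
\begin{equation}\label{defh}
h(P) = \tfrac12(\widehat I + \widehat I').
\end{equation}
\end{Corollary}

\begin{proof}
The regions $\bar A$, $\bar B$, $\bar A+\bar B$ have the same entropies as $A$,
$B$, $A+B$, and $\widehat S(B+\bar B) = \widehat S(A+\bar A)$. Hence
$\widehat I = \widehat I' = h(P)$.
\end{proof}

When $A+B$ has infinite rank, we take \eqref{defh} as the definition of $h(P)$.
It is additive under direct sums and vanishes for $P=0$, so it depends only on
the effects.

\section{Infinite-Dimensional Analysis}

\subsection{Junctions}

Let $\sS$ be the ideal of operators $T$ with $\|T\|_p < \infty$ for every
$p>0$, and let $\equiv$ denote congruence modulo $\sS$. The properties of $\sS$
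that we need are collected in Lemma~\ref{ideal}.

\begin{Definition}
A configuration with three regions is a \textbf{junction} if the product of its
three effects, taken in any order, belongs to $\sS$. A configuration with four
regions is a \textbf{junction} if $\ea\ec$, $\eb\ed$ and all commutators of
effects belong to $\sS$. A junction is \textbf{trivial} if these operators
vanish. A family of junctions is \textbf{bounded} if these operators are
bounded in $\|\ \|_p$ for every $p>0$.
\end{Definition}

The definition is modelled on Kitaev's description of the Chern number
(\cite[Appendix~C]{Ki}). The effects commute modulo $\sS$ in the case of three
regions too. In fact, inserting $1 = \ea+\eb+\ec$ in the middle and at the rightof $\ea\eb$ gives $\ea[\ea,\eb] \equiv 0$. By symmetry
$\eb[\ea,\eb] \equiv 0$, and $\ec[\ea,\eb] \equiv 0$ by assumption.

The joint essential spectrum of the effects thus lies in the closed polygon
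$\Gamma$ formed by those edges of the standard simplex which join consecutive
vertices. We obtain a *-homomorphism of $C(\Gamma)$ into the Calkin algebra, and
we say that an operator has \textbf{symbol} $f$ if its class is the image of
$f$. Nowhere vanishing functions on $\Gamma$ are classified up to homotopy by
the winding number. Hence there is an integer $\nu$, the \textbf{index} of the
junction, such that an operator with a nowhere vanishing symbol of winding
number $k$ has Fredholm index $k\nu$. If $\nu \neq 0$, the joint essential
spectrum is the whole of $\Gamma$.

Let $\omega = e^{2\pi i/3}$.

\begin{Lemma}\label{index}
For a junction with three regions, set $g = A + \omega B + \omega^2C$. If $g_0$
is a unitary such that $[P,g_0]$ is compact and $\re(gg_0^*) \geq 1/2$, then
$\nu = \ind Pg_0P$.
\end{Lemma}

\begin{proof}
By definition $\nu = \ind PgP$. For $0 \leq t \leq 1$, the product of
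$P((1-t)g+tg_0)P$ and the Fredholm operator $Pg_0^*P$ is a compact perturbation
of an operator with real part at least $1/2$. So we have a path of Fredholm
operators.
\end{proof}

In the rest of this section, junctions have four regions.

\begin{Lemma}\label{bound}
On a bounded family of junctions, $\|G(z)\|_p$ is bounded locally uniformly in
$z$ for every $p>0$, and the integrands in \eqref{defI} have a common integrable
majorant. For a trivial junction, $G=0$.
\end{Lemma}

\begin{proof}
The first and the last assertions follow from
\[
\ec Z^{-1}\ea = \ec\ea Z^{-1} + \ec Z^{-1}[\ea,Z]Z^{-1}
\]
and
\[
\|G\|_{4p}^4 \leq \|Z^{-1}\|^2\,\|\ec^{1/2}Z^{-1}\ea\|_{2p}^2
\leq \|Z^{-1}\|^3\,\|\ec Z^{-1}\ea\|_p .
\]
Let $d=1$, let $a,c$ lie between $1$ and $b$, and put $\kappa = \max(b,1/b)$.
The same formulas give $\|\sqrt{ac}\,G\|_p \leq C_p\kappa^{5/2}$. Since
$a\ea \leq Z$ and $c\ec \leq Z$, the operator $\sqrt{ac}\,G$ is a contraction,
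and so
\[
ac\,\|G\|_2^2 \leq \|\sqrt{ac}\,G\|_{1/5}^{1/5} \leq C\kappa^{1/2}.
\]
It remains to note that $\kappa^{1/2}(\log b)^2(1-b)^{-2}$ is integrable.
\end{proof}

We shall repeatedly use the inequality $\|T\|_2^2 \leq \|T\|\,\|T\|_1$ to improve
norm convergence to Hilbert-Schmidt convergence. For instance, it shows that
$G(z)$ is continuous in $z$ for the Hilbert-Schmidt norm.

\subsection{Superharmonicity of Transition Probabilities}

For $b,d>0$ and $a,c$ in the open upper half-plane, set
\[
W = 2\sqrt{\im a\,\im c}\;G(z), \qquad F(z) = -\log\det(1-W^*W).
\]

\begin{Lemma}\label{super}
The operator $W$ is a contraction, and the function $F \geq 0$ is superharmonic
in each of the variables $a$ and $c$.
\end{Lemma}

\begin{proof}
Define $V\xi = \sqrt{\im a}\,\ea^{1/2}\xi \oplus \sqrt{\im c}\,\ec^{1/2}\xi$.
From $Z - Z^* = 2iV^*V$ we see that
\[
\Sigma = 1 - 2iVZ^{-1}V^*
\]
is a unitary on $P\sH \oplus P\sH$. Its block $\Sigma_{21}$ is $-iW$, whence
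\[
1 - W^*W = \Sigma_{11}^*\Sigma_{11}, \qquad 1 - WW^* = \Sigma_{22}\Sigma_{22}^*.
\]
Fix $a,b,d$. The block $\Sigma_{11}(c) = 1 - 2i(\im a)\,\ea^{1/2}Z^{-1}\ea^{1/2}$
is defined also for $c=1$, where it is unitary. Moreover
\[
\Sigma_{11}(c) - \Sigma_{11}(1)
= 2i(\im a)(c-1)\,\ea^{1/2}Z(a,b,c,d)^{-1}\ec^{1/2}\,G(a,b,1,d)
\]
is holomorphic in $c$ for the trace norm. Therefore
\[
F = -2\log\bigl|\det\bigl(\Sigma_{11}(1)^*\Sigma_{11}(c)\bigr)\bigr|
\]
is superharmonic in $c$. For the variable $a$, use $\Sigma_{22}$.
\end{proof}

\begin{Remark}
If $E$ is the projection to the first summand, $e^{-F}$ is the transition
probability between the Fock states of $E$ and $\Sigma E\Sigma^*$. Our use of
this determinant resembles that of perturbation determinants in the sum rules of
spectral theory (\cite{KS}).
\end{Remark}

Let $\Omega$ be the quotient of the multiplicative group $(0,\infty)^4$ by the
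scalars. Its Haar measure, given by $da\,db\,dc/(abc)$ in the chart $d=1$, is
invariant under permutations of coordinates. The function
\[
m = \frac{1}{4\pi^2}\,\frac{abcd}{(a+b)(b+c)(c+d)(d+a)}
\]
on $\Omega$ is invariant under cyclic permutations, and
\begin{equation}\label{mass}
\int_\Omega m = \frac{1}{4\pi^2}\int_0^\infty \frac{(\log b)^2}{(1-b)^2}\,db
= \frac16 .
\end{equation}
For $0<\theta<\pi$, define a function on $\Omega$ by
$F_\theta(a,b,c,d) = F(ae^{i\theta},b,ce^{i\theta},d)$. Let $F'_\theta(a,b,c,d)$
be the corresponding function of the rotated junction, evaluated at $(b,c,d,a)$.

\begin{Lemma}\label{poisson}
There are functions $m_\theta \geq 0$ on $\Omega$, converging to $m$ almost
everywhere as $\theta \to \pi$, such that
\[
I \geq \int_\Omega F_\theta\,m_\theta, \qquad
I' \geq \int_\Omega F'_\theta\,m_\theta .
\]
\end{Lemma}

\begin{proof}
In the sector $0 < \arg < \theta$, the harmonic measure of the boundary ray
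$\{ae^{i\theta}; a>0\}$ seen from $te^{i\delta}$ is
\[
\frac{1}{2\theta}\,
\frac{\sin(\pi\delta/\theta)}{\cosh(\frac\pi\theta\log\frac ta) + \cos(\pi\delta/\theta)}
\,\frac{da}{a}.
\]
After division by $\delta$, its density tends as $\delta \to 0$ to
$k_\theta(t/a)$, where
\[
k_\theta(t) = \frac{\pi}{2\theta^2\bigl(\cosh(\frac\pi\theta\log t) + 1\bigr)}.
\]
A non-negative superharmonic function on the upper half-plane dominates, in the
sector, the integral of its values on the ray against this measure. Apply this
to both variables of $F(te^{i\delta},b,t'e^{i\delta},1)$, divide by $\delta^2$
and let $\delta \to 0$. Fatou's lemma yields
\[
4tt'\,\|G(t,b,t',1)\|_2^2 \geq
\int_0^\infty\!\!\int_0^\infty k_\theta(t/a)\,k_\theta(t'/c)\,
F_\theta(a,b,c,1)\,\frac{da}{a}\frac{dc}{c}.
\]
Substitution into \eqref{defI} gives the first inequality with the weight
\[
\frac{b}{4(1-b)^2}\,l_\theta(a,b)\,l_\theta(c,b),
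\qquad l_\theta(a,b) = \int_1^b k_\theta(t/a)\,\frac{dt}{t}.
\]
As $\theta \to \pi$, we have $l_\theta(a,b) \to a(b-1)/(\pi(1+a)(a+b))$, so the
weight tends to $m$. The second inequality holds with the cyclically permuted
weight, which has the same limit. Let $m_\theta$ be the minimum of the two
weights.
\end{proof}

\subsection{Boundary Values and the Index}

\begin{Lemma}\label{boundary}
Let $0<x<1$. Almost everywhere on $\Omega$,
\[
\liminf_{\theta \to \pi}\bigl((1-x)F_\theta + xF'_\theta\bigr) \geq |\nu|\,s(x).
\]
\end{Lemma}

\begin{proof}
Step 1. For $z \in (0,\infty)^4$ and $Z = Z(z)$, the operators
$aZ^{-1/2}\ea Z^{-1/2},\dots,dZ^{-1/2}\ed Z^{-1/2}$ are the effects of a
junction, whose index is $\nu$ by continuity in $z$. By polar decomposition, the
values of $F_\theta$ and $F'_\theta$ at $z$ are those of the new junction at
$(1,1,1,1)$.

It is therefore enough to prove the inequality at $(1,1,1,1)$ under the
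assumption that
\[
M = \ea - \eb + \ec - \ed
\]
is injective. Indeed, $t(\ea+\ec) - (\eb+\ed)$ is injective unless $1/(1+t)$ is
an eigenvalue of $\ea+\ec$. The set where the inequality fails will thus meet
each curve $t \mapsto (ta,b,tc,d)$ in a countable set.

Step 2. Put $\eta = \cot(\theta/2)$ and $u = (M+i\eta)(M-i\eta)^{-1}$. We have
\[
Z(e^{i\theta},1,e^{i\theta},1) = ie^{i\theta/2}\sin(\theta/2)\,(M-i\eta),
\]
and the rotation of regions changes $M$ into $-M$. Up to scalars of modulus one,
which we drop, the operators defining $F_\theta$ and $F'_\theta$ are therefore
\[
W = 2\sin(\theta/2)\,\ec^{1/2}(u-1)\ea^{1/2}, \qquad
W' = 2\sin(\theta/2)\,\ed^{1/2}(u^*-1)\eb^{1/2}.
\]
Choose a continuous unimodular function $v$ of $M$ which equals $1$ for
$|M| \geq \sqrt\eta$, runs once around the circle in between, and satisfies
$\|u-v\| \to 0$ as $\eta \to 0$.

The symbol of $M$ vanishes exactly at the midpoints $p_1,p_2,p_3,p_4$ of the
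edges $AB$, $BC$, $CD$, $DA$ of $\Gamma$. If the symbol of an operator $T$
vanishes at these points, then
\begin{equation}\label{small}
\|(v-1)T\| + \|T(v-1)\| \to 0 \qquad (\eta \to 0).
\end{equation}
To see this, approximate $T$ in norm by compact perturbations of operators
$MT'$, or of operators $T'M$. Then use $\|(u-1)M\| \leq 2\eta$ and the fact
that $u$ and $u^*$ tend to $1$ strongly, $M$ being injective.

Step 3. The symbol of $Y = \ea + 2\eb$ takes four distinct values $y_j$ at the
points $p_j$. Divide $\R$ into four intervals, each containing one $y_j$ in its
interior, and let $E_1,\dots,E_4$ be the corresponding spectral projections of
$Y$. Take continuous functions $\phi_j$ which agree with the indicator functions
of the intervals near $y_1,\dots,y_4$. There is a continuous function $\chi$
vanishing near these four values such that
\[
E_j - \phi_j(Y) = \chi(Y)(E_j - \phi_j(Y)) = (E_j - \phi_j(Y))\chi(Y).
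\]
Now \eqref{small} applies to $\chi(Y)$, to
$\sqrt2\,\ea^{1/2} - \phi_4(Y) - \phi_1(Y)$, and to the analogous operators for
the other effects. Consequently, in the operator norm,
\begin{equation}\label{blocks}
\begin{aligned}
W &= (E_2+E_3)\,v\,(E_4+E_1) + o(1),\\
W'^* &= (E_1+E_2)\,v\,(E_3+E_4) + o(1).
\end{aligned}
\end{equation}

For small $\eta$, the products of $v-1$ and $\chi(Y)$ are compact. The symbol of
$1 + E_j(v-1)E_j$ then agrees with that of $v$ near $p_j$ and equals $1$
elsewhere. The symbol of $M$ increases along both of the edges $BC$ and $DA$.
Hence $E_2vE_2$ and $E_4vE_4$ are Fredholm operators on the ranges of $E_2$ and
$E_4$, with a common index $\pm\nu$.

Step 4. Suppose that the common index is $|\nu|$. Choose a subspace $N$ of
dimension $|\nu|$ in the kernel of $E_4vE_4$, and let $T_j$ be the compression
of $v^*E_jv$ to $N$. Then $T_1+T_2+T_3 = 1$. By \eqref{blocks}, the compressions
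of $1-W^*W$ and $1-W'W'^*$ to $N$ are at most $T_1+\epsilon$ and
$1-T_1+\epsilon$ respectively, where $\epsilon \to 0$ as $\eta \to 0$. The
min-max principle gives
\[
F_\theta \geq -\log\det(T_1+\epsilon), \qquad
F'_\theta \geq -\log\det(1-T_1+\epsilon).
\]
Each eigenvalue $t$ of $T_1$ satisfies
\[
-(1-x)\log(t+\epsilon) - x\log(1-t+\epsilon) \geq s(x) - \log(1+2\epsilon)
\]
by concavity of the logarithm, and the assertion follows.

If the common index is $-|\nu|$, take $N$ in the kernel of $E_2v^*E_2$ and let
$T_j$ be the compression of $vE_jv^*$. The compressions of $1-WW^*$ and
$1-W'^*W'$ are at most $T_3+\epsilon$ and $1-T_3+\epsilon$, and we conclude in
the same way.
\end{proof}

\begin{Theorem}\label{ptolemy}
A junction with four regions and index $\nu$ satisfies
\[
(1-x)I + xI' \geq \frac{|\nu|}{6}\,s(x) \qquad (0<x<1).
\]
For $\nu \neq 0$, this is equivalent to $e^{-6I/|\nu|} + e^{-6I'/|\nu|} \leq 1$.
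\end{Theorem}

\begin{proof}
Combine Lemmas~\ref{poisson} and \ref{boundary} by Fatou's lemma and use
\eqref{mass}. The equivalence comes from
$\min_x\bigl((1-x)\alpha + x\beta - s(x)\bigr) = -\log(e^{-\alpha}+e^{-\beta})$.
\end{proof}

\begin{Example}\label{hardy}
Let $P$ be the projection of $L^2$ of the unit circle onto the Hardy space $H^2$.
Three consecutive arcs make a junction. Indeed, smooth functions commute with
$P$ modulo $\sS$, and there is a smooth partition of unity each member of which
vanishes on one of the arcs. The index is $\pm1$ by Lemma~\ref{index}.

Four consecutive arcs, with initial points $\zeta_1,\dots,\zeta_4$, then make a
junction of index $\pm1$ as well, because the kernel of $P$ is smooth off the
diagonal. Let $g = aA+bB+cC+D$ with positive coefficients, and let
$P_g = g^{1/2}Z^{-1}Pg^{1/2}$ be the projection onto $g^{1/2}H^2$. Since
$g^{1/2}$ is the modulus of an invertible element of $H^\infty$, we have
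$P_g = wPw^*$ with a unimodular function $w$. Writing
$\zeta_{jk} = |\zeta_j-\zeta_k|$, we obtain
\[
ac\,\|G\|_2^2 = \|CP_gA\|_2^2
= \frac{1}{4\pi^2}\int_A\!\int_C \frac{|d\zeta|\,|d\zeta'|}{|\zeta-\zeta'|^2}
= \frac{1}{4\pi^2}\log\frac{\zeta_{13}\zeta_{24}}{\zeta_{14}\zeta_{23}}.
\]
By \eqref{mass},
\[
e^{-6I} = \frac{\zeta_{14}\zeta_{23}}{\zeta_{13}\zeta_{24}}, \qquad
e^{-6I'} = \frac{\zeta_{12}\zeta_{34}}{\zeta_{13}\zeta_{24}},
\]
in agreement with the known entropies of the chiral fermion (cf.~\cite{LX}).
Ptolemy's theorem shows that $e^{-6I}+e^{-6I'} = 1$.
\end{Example}

\section{Quadrature on Junctions}

\subsection{The Markov Gap of a Junction}

From now on, a junction has three regions unless it is a quadrature.

\begin{Lemma}\label{quad}
The quadrature of a junction is a junction of the same index. Triviality and
boundedness of families are preserved.
\end{Lemma}

\begin{proof}
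We have $AK(1-K)B = APCPB$. This operator has the singular values of
$\ea^{1/2}\ec\,\eb^{1/2}$ and hence belongs to $\sS$. So $A$ commutes modulo $\sS$
with $K(1-K)$, and therefore with its square root. By \eqref{effects},
\[
\hat\ea\hat\ec \equiv 0 \equiv \hat\eb\hat\ed .
\]
The polar decomposition of $(A+B)P$ shows that $(\hat\ea,\hat\eb,1-K)$ and
$(\ea,\eb,\ec)$ are unitarily equivalent, apart from direct summands of the form
$(0,0,1)$. Hence $[\hat\ea,K] \equiv 0$, and then
\[
0 \equiv [\hat\eb,\hat\ed] = [K-\hat\ea,\,1-K-\hat\ec] \equiv [\hat\ec,K].
\]
Thus all effects commute modulo $\sS$. The same unitary equivalence shows that
$\hat\ea + \omega\hat\eb + \omega^2(\hat\ec+\hat\ed)$, whose symbol has winding
number one, has index $\nu$. The last assertion follows because every congruence
used here comes with the estimates in the proof of Lemma~\ref{ideal}.
\end{proof}

\begin{Corollary}\label{lower}
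For a junction of index $\nu$,
\[
\frac{|\nu|}{6}\log 2 \leq h(P) < \infty,
\]
and $h(P)=0$ if the junction is trivial. If the regions are fixed, $h$ is
continuous in $P$ for the operator norm on every bounded family of junctions.
\end{Corollary}

\begin{proof}
The lower bound is Theorem~\ref{ptolemy} for the quadrature, with $x=1/2$. The
operators \eqref{effects} are norm continuous in $P$, so the rest follows from
Lemma~\ref{bound} and dominated convergence.
\end{proof}

\begin{Example}\label{model}
Transfer the Hardy projection to the real line, where its kernel is
$\frac12\delta(x-y) + \frac{i}{2\pi}\,\mathrm{p.v.}\frac{1}{x-y}$, and take
$A=(0,1)$, $B=(1,\infty)$, $C=(-\infty,0)$. Identify the two half-lines by
reflection. The diagonal blocks of $P$ become $K$ and $1-K$, and the off-diagonal
blocks become $\pm iN$, with $N$ the positive operator of kernel
$1/(2\pi(x+y))$. From $P^2=P$ we get $N = \sqrt{K(1-K)}$.

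After the factor $i$ is absorbed in the identification, the quadrature is the
Hardy projection itself, with the line divided at $0,1,\infty,-1$. These points
correspond to the vertices of a square on the circle, whence
$h(P) = \frac16\log 2$ by Example~\ref{hardy}. Complex conjugation reverses the
index and preserves $h$. Direct sums thus give, for each $\nu$, a junction
$\mathsf J_\nu$ of index $\nu$ with Markov gap $\frac16|\nu|\log 2$.
\end{Example}

\subsection{Disentangling}

The following is a variant for the ideal $\sS$ of a special case of the
Brown-Douglas-Fillmore theorem (\cite{BDF}).

\begin{Lemma}\label{zero}
The effects of a junction of index zero are congruent to the effects of a
trivial junction.
\end{Lemma}

\begin{proof}
Write $\ea_0,\ea_1,\ea_2$ for the effects. A finite rank perturbation of
$\sum_j\omega^j\ea_j$ is invertible. Let $U\rho$ be its polar decomposition, and
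introduce the following functions of the unitary $U$:
\[
x_j = \omega^{-j}U + \omega^jU^*, \qquad x = \min_j x_j \leq -1,
\qquad y_j = x_j - x \geq 0.
\]
By Lemma~\ref{ideal}~(iii), all these operators, together with $\rho$ and the
effects, lie in an algebra which is commutative modulo $\sS$ and closed under
square roots. We have $3\ea_j \equiv 1 + \rho x_j$.

Choose spectral projections $E_j$ of $U$ with sum $1$ and $y_jE_j = 0$. Since
$\ea_k \equiv \ea_j + \frac13\rho(y_k-y_j)$,
\[
0 \equiv E_j\ea_0\ea_1\ea_2E_j
\equiv E_j\,\ea_j\prod_{k \neq j}\bigl(\ea_j + \tfrac13\rho y_k\bigr)E_j .
\]
A product of positive elements of our algebra is congruent to a positive
operator. Expanding the right hand side, we therefore get
$E_j\ea_j^3E_j \equiv 0$, and so $\ea_jE_j \equiv 0$. This means that
$(1+\rho x)E_j \equiv 0$ for each $j$, that is, $\rho \equiv -x^{-1}$. Hence
\[
\ea_j \equiv \tfrac13(1 - x^{-1}x_j).
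\]
The operators on the right are positive and commute. Their sum is $1$ and their
product is $0$.
\end{proof}

\begin{Proposition}\label{infimum}
Consider a junction of index $\nu$ such that $PXP$ and $(1-P)X(1-P)$ have
essential norm $1$ for each region $X$. Then
\[
\inf\{h(UPU^*);\ U \text{ is unitary and } U \equiv 1\} = \frac{|\nu|}{6}\log 2 .
\]
\end{Proposition}

\begin{proof}
Each $UPU^*$ gives a junction of index $\nu$, so Corollary~\ref{lower} provides
one inequality. We prove the other.

Step 1. By assumption, both the range and the kernel of $P$ contain weakly null
sequences of unit vectors $\phi$ with $\|X\phi-\phi\| \to 0$. We can thus choose
inductively two orthonormal sequences with $\|\phi_n-\psi_n\| \leq 2^{-n}$, such
that each $\phi_n$ lies in the range or the kernel of $P$, each $\psi_n$ lies in
one region, and all six combinations occur infinitely often.

By Lemma~\ref{ideal}~(iv), a unitary congruent to $1$ takes $\phi_n$ to
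$\psi_n$. After conjugation by it, the junction is the direct sum of a junction
$P_1$ of index $\nu$ and a trivial junction spanned by the $\psi_n$. Using
finitely many $\psi_n$ and a unitary on their span, we can produce any
finite-dimensional configuration. It is therefore enough to approach the lower
bound by $h(U(P_1 \oplus Q)U^*)$, with $Q$ a finite-dimensional configuration and
$U \equiv 1$.

Step 2. We first reach the bound with an infinite-dimensional $Q$. Regard
junctions as triples of effects, and let $\mathsf J$ be the triple of $P_1$.
Lemma~\ref{zero} gives trivial triples $\mathsf N = (\en_j)$ and $\mathsf N'$ with
\[
\mathsf N \equiv \mathsf J_{-\nu} \oplus \mathsf J_\nu, \qquad
\mathsf N' \equiv \mathsf J \oplus \mathsf J_{-\nu}.
\]
Hence $(\ea_j) = \mathsf J \oplus \mathsf N$ is congruent to
$(\ea_j') = \mathsf N' \oplus \mathsf J_\nu$.

Let $\sK$ be the space on which $\mathsf N$ acts. Realize $\mathsf N$ by the range
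projection $Q$ of the isometry $\xi \mapsto \bigoplus_j(\en_j^{1/2}\xi \oplus 0)$
into three copies of $\sK \oplus \ell^2$. The resulting isometry onto the range
of $P_1 \oplus Q$ has the form $V = \sum_j w_j\ea_j^{1/2}$. Because of the
summands $\ell^2$, each $w_j$ can be taken to be an isometry into the $j$-th
region.

The isometry $V' = \sum_j w_j(\ea_j')^{1/2}$ is congruent to $V$, so $V' = UV$
with a unitary $U \equiv 1$. The effects of $U(P_1 \oplus Q)U^*$ are unitarily
equivalent to $(\ea_j')$, and its Markov gap is $\frac16|\nu|\log 2$.

Step 3. The joint spectrum of $\mathsf N$ lies in $\Gamma$. By rounding it to
finite subsets of $\Gamma$, we approximate $Q$ in norm by trivial junctions $Q_k$,
each of which is a direct sum of finite-dimensional configurations. The junctions
$U(P_1 \oplus Q_k)U^*$ form a bounded family, so their Markov gaps tend to
$\frac16|\nu|\log 2$.

Fix $k$ and write $U = e^{iH}$ with $H = H^* \in \sS$. Let $\Pi_n$ be the
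projection onto the sum of the space of $P_1$ and the first $n$ summands of $Q_k$.
Replacing $H$ by $\Pi_nH\Pi_n$, we obtain a bounded family which converges in norm
to $U(P_1 \oplus Q_k)U^*$. Up to a trivial summand, each member has the form
required in Step 1. Corollary~\ref{lower} completes the proof.
\end{proof}

\section{Markov Gap Formula}

Let $\sH = \ell^2(\Lambda,\C^n)$ with $\Lambda = (\Z+\frac12)^2$, and identify a
subset of the plane with the corresponding projection. A projection $P$ is
\textbf{local} if
\[
\|P(x,y)\| \leq C_k(1+|x-y|)^{-k} \qquad \text{for every $k$.}
\]
A family is \textbf{uniformly local} if the constants can be chosen in common.
The Fermi projection of a bounded finite range hamiltonian is local when the
Fermi level lies in a spectral gap.

The \textbf{Chern number} of a local projection is $\nu = \ind PuP$, where $u$ is
multiplication by $(x_1+ix_2)/|x|$. It is unchanged by translations and by
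conjugation with finite rank perturbations of $1$. Up to sign, it equals
$\tr(P-uPu^*)^3$ (\cite{ASS}). Writing this trace as a sum of products of matrix
entries, we see by dominated convergence that $\nu$ is preserved under entrywise
limits of uniformly local projections.

For a positive integer $L$, let
\[
A_L = (-L,0)\times(-L,L), \qquad B_L = (0,L)\times(-L,L),
\]
and let $C_L$ be the complement of their union. The three regions meet at the
points $(0,\pm L)$. Denote the Markov gap for these regions by $h_L(P)$. For
$0 \leq r < L$, set
\[
h_{L,r}(P) = \min_U h_L(UPU^*),
\]
where $U$ runs through the products of two unitaries, acting on the sites within
distance $r$ of $(0,L)$ and of $(0,-L)$ respectively. In particular
$h_{L,0} = h_L$.

\begin{Theorem}\label{main}
Let $P$ be a local projection with Chern number $\nu$. For every $r \geq 0$,
\[
\liminf_{L \to \infty} h_{L,r}(P) \geq \frac{|\nu|}{3}\log 2 .
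\]
If $\nu \neq 0$, or if $P$ is translation invariant, then
\[
\lim_{r \to \infty}\,\limsup_{L \to \infty} h_{L,r}(P) = \frac{|\nu|}{3}\log 2 .
\]
\end{Theorem}

Let $\tau_L$ be the translation by $(0,L)$. As $L \to \infty$, the regions
$\tau_{\pm L}^*X_L\tau_{\pm L}$ ($X=A,B,C$) converge strongly to two quadrants
and a half-plane. These limits are the regions attached to $P^\pm$ below.

\begin{Lemma}\label{split}
Let $P_L$ be uniformly local projections with Chern number $\nu$, where $L$ runs
through a sequence tending to infinity. Assume that
$\tau_{\pm L}^*P_L\tau_{\pm L}$ converge entrywise to $P^\pm$. Then $P^\pm$ are
junctions whose indices have modulus $|\nu|$, and
\[
\lim_L h_L(P_L) = h(P^+) + h(P^-).
\]
\end{Lemma}

\begin{proof}
By uniform locality the convergence is strong, so $P^\pm$ are local projections
with Chern number $\nu$.

Let $\delta_L(x)$ be the distance from $x$ to $\{(0,\pm L)\}$. If three sites lie
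in three different regions, the value of $\delta_L$ at each of them is at most a
universal constant times the diameter of the triple. The kernel of a product of
the three effects is therefore bounded by $C_k'(1+|x-y|+\delta_L(x))^{-k}$ for
every $k$.

Compression to the sites with $\delta_L \leq t$ approximates such an operator
within $O(t^{-k})$, for every $k$, by an operator of rank $O(t^2)$. Hence the
$P_L$ form a bounded family of junctions, and $P^\pm$ are junctions for the same
reason. Their indices are $\pm\nu$ by Lemma~\ref{index}, applied with a
continuous function $g_0$ of $x/|x|$ of winding number $\pm1$.

Let $\mathfrak B$ be the C*-algebra of bounded sequences $(T_L)$ such that
$\tau_{\pm L}^*T_L\tau_{\pm L}$ converge *-strongly. The limits $T^\pm$ define
two *-homomorphisms. Let $\mathfrak I$ be the closed ideal of those sequences for
which $T^\pm$ are compact and
\begin{equation}\label{twopoints}
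\|T_L - \tau_LT^+\tau_L^* - \tau_{-L}T^-\tau_{-L}^*\| \to 0.
\end{equation}
The sequences $P_L$, $A_L$, $B_L$, $C_L$ belong to $\mathfrak B$. By the kernel
estimate, the products of three effects belong to $\mathfrak I$. In a faithful
representation of $\mathfrak B/\mathfrak I$ the four projections thus form a
trivial junction. By Lemmas~\ref{quad} and \ref{bound}, the sequence
$\widehat G_L(z)$ belongs to $\mathfrak I$, and its limits are
$\widehat G^\pm(z)$.

This sequence is bounded in trace norm, so \eqref{twopoints} holds for it in the
Hilbert-Schmidt norm. Since $\tau_{2L} \to 0$ weakly,
\[
\|\widehat G_L(z)\|_2^2 \to \|\widehat G^+(z)\|_2^2 + \|\widehat G^-(z)\|_2^2 .
\]
The same is true for the rotated order of regions. Corollary~\ref{hI} and
dominated convergence give the result.
\end{proof}

\textbf{Proof of Theorem:}
Fix $r$, and choose $U_L$ attaining $h_{L,r}(P)$. The projections
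$P_L = U_LPU_L^*$ are uniformly local and have Chern number $\nu$. Any sequence of
values of $L$ tending to infinity has a subsequence to which Lemma~\ref{split}
applies. Each of the two limit junctions contributes at least
$\frac16|\nu|\log 2$ by Corollary~\ref{lower}, which proves the lower bound.

Suppose that the second assertion fails. Since $h_{L,r}$ decreases in $r$, there
are $\epsilon>0$ and integers $L(r)>r$ ($r=1,2,\dots$) such that
\begin{equation}\label{contra}
h_{L(r),r}(P) > \frac{|\nu|}{3}\log 2 + \epsilon .
\end{equation}
Pass to a subsequence along which $\tau_{\pm L}^*P\tau_{\pm L}$ converge
entrywise to $P^\pm$.

Proposition~\ref{infimum} applies to $P^\pm$. For $\nu \neq 0$, this is because
$P^\pm$ and $1-P^\pm$ are junctions of non-zero index, so that their essential
spectra contain the vertices of $\Gamma$. For a translation invariant
$P \neq 0,1$, translate vectors from its range and its kernel far into each
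region. The cases $P=0,1$ are excluded by \eqref{contra}.

We thus find self-adjoint $H^\pm \in \sS$ such that $U^\pm = e^{iH^\pm}$ satisfy
\[
h\bigl(U^\pm P^\pm (U^\pm)^*\bigr) < \frac{|\nu|}{6}\log 2 + \frac{\epsilon}{2}.
\]
By Corollary~\ref{lower}, this remains true after $H^\pm$ are compressed to a
sufficiently large finite set of sites. The unitary
$U_L = \tau_LU^+\tau_L^*\,\tau_{-L}U^-\tau_{-L}^*$ is then admissible in the
definition of $h_{L(r),r}$ for large $r$. Lemma~\ref{split}, applied to
$U_LPU_L^*$, contradicts \eqref{contra}. \qed

\begin{Remark}
A pure quasifree state without gauge invariance, such as the ground state of a
superconductor, is given by a projection $P$ with $\overline P = 1-P$ on the
complexified space of Majorana modes (\cite{Ar}). Its entropies are one half of
those computed from $P$ above, and its chiral central charge is $c_- = \nu/2$
(\cite{Ki}). When $P$ is local, the first part of the theorem therefore gives the
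lower bound $\frac13|c_-|\log 2$, with Bogoliubov transformations as
disentanglers.
\end{Remark}

Finally, let $\Theta$ be an antiunitary acting on each site, with $\Theta^2=-1$.
Call $T$ \textbf{odd symmetric} if $\Theta T\Theta^{-1} = T^*$. The parity of
$\dim\ker T$ is constant on norm continuous paths of odd symmetric Fredholm
operators. If $P$ commutes with $\Theta$, the parity for $PuP$ is the
$\Z_2$-invariant of topological insulators (\cite{SB}).

\begin{Proposition}
Let $P$ and $\Theta$ be translation invariant and commute, with $P$ local and of
odd $\Z_2$-invariant. If the disentanglers are required to commute with $\Theta$,
then for every $r$
\[
\liminf_{L \to \infty} h_{L,r}(P) \geq \frac23\log 2 .
\]
\end{Proposition}

\begin{proof}
The limit junctions in Lemma~\ref{split} are conjugates of $P$ by finitely
supported unitaries commuting with $\Theta$. It suffices to prove
Lemma~\ref{boundary} for their quadratures with $2$ in place of $|\nu|$.

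All effects commute with $\Theta$. An operator $T$ with a given symbol can
therefore be replaced by the odd symmetric operator
$\frac12(T + \Theta T^*\Theta^{-1})$ with the same symbol. The homotopies and
compact perturbations used in our computations of indices can thus be taken odd
symmetric. Also $\Theta$ maps $\ker T$ onto $\ker T^*$ for odd symmetric $T$. It
follows that an odd symmetric operator whose symbol has winding number $\pm1$ has
a kernel of odd dimension.

In particular $E_4vE_4$ has a non-zero kernel. Step 4 of Lemma~\ref{boundary},
with $\dim N = 1$, gives $t \in [0,1]$ such that
\[
1-\|W\|^2 \leq t+\epsilon, \qquad 1-\|W'\|^2 \leq 1-t+\epsilon .
\]
The block $\Sigma_{11}$ in Lemma~\ref{super} is odd symmetric, so the antilinear
operator $\Theta\Sigma_{11}$ has square $-(1-W^*W)$. The eigenvalues of $1-W^*W$
in $(0,1)$ consequently have even multiplicity. Hence
$F_\theta \geq -2\log(1-\|W\|^2)$, and similarly for $F'_\theta$. This gives the
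required factor $2$.
\end{proof}

\appendix

\section{Rapidly Decreasing Singular Values}

\begin{Lemma}\label{ideal}
The ideal $\sS$ has the following properties.
\begin{enumerate}
\item[(i)] If $T^*T \equiv 0$, then $T \equiv 0$. If $0 \leq X \leq Y \equiv 0$,
then $X \equiv 0$. If $X \geq 0$ and $XT \equiv 0$, then $X^{1/2}T \equiv 0$.
\item[(ii)] If $X,Y \geq 0$ and $X \equiv Y$, then $X^{1/2} \equiv Y^{1/2}$.
\item[(iii)] The operators which commute modulo $\sS$ with a given set of
self-adjoint operators form a *-algebra closed under inverses and square roots.
Self-adjoint operators commuting with each other modulo $\sS$ lie in such an
algebra which is itself commutative modulo $\sS$.
\item[(iv)] If $V \equiv V'$ are isometries, then $V' = UV$ with a unitary
$U \equiv 1$. Every unitary $U \equiv 1$ is of the form $e^{iH}$ with
$H = H^* \in \sS$.
\end{enumerate}
\end{Lemma}

\begin{proof}
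(i) Use $\|T\|_{2p}^2 = \|T^*T\|_p$ and the monotonicity of singular values.

(ii) For positive matrices and every $p>0$, one has
\[
\|X^{1/2}-Y^{1/2}\|_{2p} \leq C_p\|X-Y\|_p^{1/2}
\]
with $C_p$ independent of the dimension (\cite{Ri}). This extends to bounded
positive operators by finite rank compression, since the square roots converge
strongly and $\|\ \|_{2p}$ is lower semicontinuous.

(iii) Commutation modulo $\sS$ with a bounded self-adjoint operator is equivalent
to commutation modulo $\sS$ with its Cayley transform $U$. Apply (ii) to $X$ and
$UXU^*$ to get closedness under square roots. The other closure properties are
clear. For the second assertion, take the double commutant modulo $\sS$.

(iv) Put $E = VV^*$ and $E' = V'V'^*$. The operator $T = V'V^* + (1-E')(1-E)$ is
congruent to $1$, so its part from $\ker E$ to $\ker E'$ has index zero. Make this
part invertible by a finite rank perturbation and set $U = T|T|^{-1}$. For the
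last assertion, the principal logarithm satisfies $|H| \leq \frac\pi2|U-1|$.
\end{proof}

\end{document}
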